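\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\mathbf{R}\!\operatorname{Hom}}
\newcommand{\Rlim}{\mathbf{R}\!\varprojlim}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Lt}{\otimes^{\mathbf L}}
\newcommand{\modul}{\hbox{-mod}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fz}{\mathfrak z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
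\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\tF}{\widetilde F}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Torsion modules and the Artin--Rees property]{Torsion modules over enveloping algebras and the Artin--Rees property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $J$ be a two-sided ideal in the enveloping algebra of a finite dimensional Lie algebra $L$. We ask when the $J$-torsion modules have the same $\Ext$-groups in their own category as in the category of all modules. Larsen and Lunts answered this for the augmentation ideal. We prove, for every $J$ and over every field, that the Artin--Rees property of $J$ is equivalent to this condition together with invariance of $\sqrt J$ under the Nakayama automorphism. For ideals of finite codimension in characteristic zero we give a finite cohomological test which needs no invariance. As an application, the left and right Artin--Rees properties coincide in $U(L)$.
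\end{abstract}

\maketitle

\section{Introduction}

Let $U=U(L)$ be the enveloping algebra of a finite dimensional Lie algebra $L$ over a field $k$, and let $J\subset U$ be a two-sided ideal. A module is \emph{$J$-torsion} if each of its elements is killed by a power of $J$. Write $U\modul$ for the category of finitely generated left modules and $(U\modul)_J$ for the subcategory of $J$-torsion ones. The inclusion induces a functor
$$\Phi_J:D^b((U\modul)_J)\to D^b_J(U\modul),$$
whose target consists of the complexes with $J$-torsion cohomology.

\medskip
\noindent{\bf Question.} For which ideals $J$ is $\Phi_J$ an equivalence?
\medskip

Larsen and Lunts \cite[Theorem 1.1]{LL} settled the case of the augmentation ideal $I$. Let $L_\infty$ be the intersection of the lower central series of $L$. They showed that $\Phi_I$ is an equivalence exactly when the trivial $L/L_\infty$-module is not a subquotient of $H^{>0}(L_\infty,k)$.

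For general $J$ there is a well known sufficient condition, the left \emph{Artin--Rees property} (AR): whenever $V'\subset V$ are finitely generated modules, $J^nV\cap V'\subset JV'$ for some $n$. See \cite[Proposition 2.1]{LL} or \cite[\S2]{Mo}. In the language of Vyas and Yekutieli \cite{VY}, AR means that the torsion class is stable, while $\Phi_J$ is an equivalence when it is weakly stable. The two notions already differ for the augmentation ideal of the nonabelian Lie algebra of dimension two. Our main result identifies the difference. Let $\nu$ be the automorphism of $U$ given by $\nu(x)=x+\operatorname{tr}(\ad x)$ for $x\in L$, and let $\sqrt J$ be the intersection of the primes containing $J$.

\begin{thm}\label{A}
Let $k$, $L$ and $J$ be arbitrary. Then $J$ has the left Artin--Rees property if and only if $\Phi_J$ is an equivalence and $\nu(\sqrt J)=\sqrt J$. In particular, if $L$ is unimodular, then $\Phi_J$ is an equivalence if and only if $J$ has the left Artin--Rees property.
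\end{thm}

The corresponding statement for arbitrary Serre subcategories is false; see Example (B) in Section \ref{finite}.

Our second result extends the test of \cite{LL} to all ideals of finite codimension in characteristic zero. The question is unchanged by field extension (Proposition \ref{crit}), so let $k$ be algebraically closed. If $L$ is solvable, the generalized weight spaces of a Cartan subalgebra grade $\fn=L_\infty$ and $U(\fn)$ by the group $(L/[L,L])^*$ of characters. Let $S$ be the finite set of characters $\lambda$ for which $J$ kills the one dimensional module $k_\lambda$. For $\lambda\in S$ put
\begin{equation}\label{Elambda}
E_\lambda=\Bigl(U(\fn)\Big/\sum_{\lambda-\gamma\notin S}U(\fn)^\gamma\, U(\fn)\Bigr)^*,
\end{equation}
where the dual of the part of degree $\gamma$ is given degree $\lambda-\gamma$. This is a finite dimensional graded $\fn$-module.

\begin{thm}\label{B}
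Let $k$ be algebraically closed of characteristic zero and let $J\ne U$ have finite codimension. Then $\Phi_J$ is an equivalence if and only if $L$ is solvable and $H^{>0}(L_\infty,E_\lambda)^\mu=0$ for all $\lambda,\mu\in S$.
\end{thm}

For $J=I$ we have $S=\{0\}$ and $E_0=k$, and the vanishing condition is that of \cite{LL}. For ideals covered by neither theorem we have only the following less explicit criterion. It holds without any hypothesis and specializes to \cite[Theorem 1.1]{LL} over every field.

\begin{prop}\label{C}
The functor $\Phi_J$ is an equivalence if and only if $\Tor^U_{>0}(U/J,\widehat U)=0$, where $\widehat U=\varprojlim U/J^n$.
\end{prop}

Most of the work is in Section \ref{local}, where we complete $U$ along a prime ideal and prove a finiteness theorem for derived $J$-adic completions. In the last section we deduce that the Artin--Rees property in $U$ is left-right symmetric.

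Unless stated otherwise, modules are left modules, and the words ideal, Noetherian and Ore are meant on both sides. Bimodules are $k$-central. We use \cite{MR} for standard facts on Noetherian rings and \cite{LO} for complete filtered rings.

\section{A criterion for an arbitrary ideal}

A tower $\{V_n\}$ is \emph{pro-zero} if for every $m$ the map $V_n\to V_m$ vanishes for $n\gg m$. The next statement contains Proposition \ref{C}. The equivalence of its first three conditions is formal and we do not claim it as new. Condition (3) is the pro Tor-unitality studied in \cite{Mo}, and the case $J=J^2$ is in \cite[Proposition 4.10]{Vy}. The passage to (4) uses a countability argument of Gray \cite{Gr}.

\begin{prop}\label{crit}
The following are equivalent.
\begin{enumerate}
\item $\Phi_J$ is an equivalence.
\item $\{\Tor_i^U(U/J,U/J^n)\}_n$ is pro-zero for all $i>0$.
\item $\{\Tor_i^U(U/J^n,U/J^n)\}_n$ is pro-zero for all $i>0$.
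\item $\Tor^U_i(U/J,\widehat U)=0$ for all $i>0$.
\end{enumerate}
They imply that $\{\Tor_i^U(N,U/J^n)\}_n$ is pro-zero for $i>0$ and every right module $N$ killed by a power of $J$.
\end{prop}

\begin{proof}
The target of $\Phi_J$ is generated by modules, so (1) says that $\Ext$-groups between finitely generated torsion modules are preserved. Let $\mathcal T$ be the locally Noetherian category of all torsion modules, and let $\Gamma_J$ be the functor of taking the torsion submodule. For $N',N\in\mathcal T$ we have $\RHom_U(N',N)=\RHom_{\mathcal T}(N',\RG_JN)$. Since $\RG_J$ commutes with filtered colimits, (1) holds if and only if
$$\varinjlim_n\Ext^i_U(U/J^n,N)=0\qquad(i>0)$$
for all torsion $N$. By d\'evissage and injective resolutions it suffices to test injective $U/J$-modules $N$. For these, $\Ext^i_U(U/J^n,N)=\Hom_{U/J}(\Tor_i^U(U/J,U/J^n),N)$. Thus (1)$\Leftrightarrow$(2).

The last assertion follows from (2) by change of rings if $NJ=0$, and then by d\'evissage. It implies (3). The spectral sequence
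$$\Tor_p^{U/J^n}\bigl(U/J,\Tor_q^U(U/J^n,U/J^n)\bigr)\Rightarrow\Tor^U_{p+q}(U/J,U/J^n)$$
gives (3)$\Rightarrow$(2).

Put $V_{i,n}=\Tor_i^U(U/J,U/J^n)$. Resolving $U/J$ by finite free right modules gives exact sequences
$$0\to{\varprojlim}^1V_{i+1,n}\to\Tor_i^U(U/J,\widehat U)\to\varprojlim V_{i,n}\to0,$$
so (2)$\Rightarrow$(4). Assume (4). The tower $V_{1,n}=J^n/J^{n+1}$ is always pro-zero. For $i\ge2$ both $\varprojlim$ and $\varprojlim^1$ vanish. Let $W_n$ be the image of $V_{i,n}$ in a fixed $V_{i,m}$. Then $\varprojlim^1W_n=0$, so $V_{i,m}\to\varprojlim V_{i,m}/W_n$ is onto. The source has countable dimension, which forces the chain $W_n$ to stabilize. The tower is therefore Mittag-Leffler with zero limit, hence pro-zero.
\end{proof}

For $J=I$ the ring $\widehat U$ is also the completion of $U(L/L_\infty)$, over which it is flat because $L/L_\infty$ is nilpotent. Hence $\Tor_i^U(k,\widehat U)$ is the completion of $H_i(L_\infty,k)$, that is, its generalized zero weight space. So (4) becomes the condition of \cite{LL}.

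Recall that an ideal in a Noetherian ring is left AR if and only if its torsion modules are closed under essential extensions, and that this holds when its Rees ring is Noetherian \cite[\S4.2]{MR}. We need two more general facts.

\begin{lemma}\label{artor}
Let $\fm$ be a right AR ideal in a Noetherian ring, $N$ a finitely generated right module, and $Y$ a left module killed by a power of $\fm$. For each $i$, the map $\Tor_i(N,Y)\to\Tor_i(N/N\fm^a,Y)$ is injective for $a\gg0$.
\end{lemma}

\begin{proof}
We show by induction on $i$ that $\Tor_i(N\fm^a,Y)\to\Tor_i(N,Y)$ vanishes for $a\gg0$. This is clear for $i=0$. Write $N=P/N'$ with $P$ finite free. By dimension shifting it suffices to see that $\Tor_{i-1}(N'\cap P\fm^a,Y)\to\Tor_{i-1}(N',Y)$ vanishes. This follows from the induction hypothesis, since $N'\cap P\fm^a\subset N'\fm^b$ for $a\gg b$.
\end{proof}

\begin{lemma}\label{dual}
There is $\sigma\in\{\nu,\nu^{-1}\}$ such that, for every ideal $J$ and every complex $C$ of $U$-modules, the following are equivalent:
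\begin{enumerate}
\item $\RHom_U(N,C)=0$ for all finitely generated $J$-torsion modules $N$;
\item $N'\Lt_UC=0$ for all finitely generated $\sigma(J)$-torsion right modules $N'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\omega$ be the bimodule $U\otimes\bigwedge^{\dim L}L$, which is $U$ twisted on one side by $\nu^{\pm1}$. By \cite[Theorems 0.2 and 1.2]{Ye}, the complexes of bimodules $\RHom_U(U/J,\omega)$ and $\RHom_{U^{\op}}(U/J,\omega)$ are isomorphic. So their cohomology is killed by $J$ on both sides. By change of rings and d\'evissage, the duality $N\mapsto N^\vee=\RHom_U(N,U)$ exchanges perfect complexes with $J$-torsion cohomology and perfect complexes of right modules with $\sigma(J)$-torsion cohomology. Finally, $\RHom_U(N,C)=N^\vee\Lt_UC$.
\end{proof}

\section{Completing the enveloping algebra along a prime ideal}\label{local}

Fix a prime ideal $Q\subset U$. Put $B=U/Q$ and let $D$ be its Goldie quotient ring. A subspace of an algebra receiving a homomorphism from $U$ will be called \emph{stable} if it is preserved by $\ad L$. This section is devoted to the following theorem.

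\begin{thm}\label{key}
There exist a Noetherian algebra $\Lambda$ with a homomorphism $U\to\Lambda$, an ideal $\fm\subset\Lambda$, and a commutative stable subalgebra $\cO\subset B$ whose nonzero elements form an Ore set of regular elements, with the following properties. Let $M\subset D$ be the localization of $B$ at $\cO\setminus0$.
\begin{enumerate}
\item $\Lambda$ is flat over $U$ on both sides, and $T\Lambda=\Lambda T$ for all ideals $T\subset U$.
\item $\fm$ is AR on both sides, and $U\to M$ factors through $\Lambda/\fm$.
\item Suppose that $\Phi_J$ is an equivalence, and put
$$X=\Rlim_n\,(\Lambda/J^n\Lambda\Lt_\Lambda M).$$
Then the cohomology of $\RG_\fm X$ is $J$-torsion.
\end{enumerate}
\end{thm}

We first note a consequence of (1). The complexes $\Lambda/J^n\Lambda\Lt_\Lambda M=U/J^n\Lt_UM$ have homology in degrees $0,\dots,\dim L$. So $X$ is bounded, and the derived limit commutes with $N\Lt_\Lambda-$ for every finitely generated right $\Lambda$-module $N$. Also $N\Lt_\Lambda\Lambda/J^n\Lambda=N\Lt_UU/J^n$. If $\Phi_J$ is an equivalence and $N$ is killed by a power of $J$, Proposition \ref{crit} therefore shows that the natural map $M\to X$ induces an isomorphism
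\begin{equation}\label{unit}
N\Lt_\Lambda M\xrightarrow{\ \sim\ }N\Lt_\Lambda X .
\end{equation}

\begin{lemma}\label{basic}
Let an algebra $A$ be generated by the image of $L$ and a commutative stable subalgebra $\cS$. Every multiplicative subset of $\cS$ is Ore in $A$. If $\cS$ is Noetherian, then so is $A$, and for each stable ideal $\fp\subset\cS$ the ideal $\fp A=A\fp$ is AR on both sides. If in addition $A$ is prime and $\operatorname{char}k=0$, then the nonzero elements of $\cS$ are regular in $A$.
\end{lemma}

\begin{proof}
For $s\in\cS$ the derivation $\ad s$ is locally nilpotent, which gives the Ore condition. Filtering by degree in $L$ produces a quotient of $\cS\otimes\operatorname{Sym}L$. This proves that $A$ is Noetherian, and with $\cS[\fp t]$ in place of $\cS$ it proves the same for the Rees ring of $\fp A$. In characteristic zero the nilradical of $\cS$ is stable, so it generates a nilpotent ideal and vanishes if $A$ is prime. Finally, an Ore set not containing $0$ in a prime Noetherian ring consists of regular elements.
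\end{proof}

\subsection{Positive characteristic}
Here $U$ is a finite module over a central Noetherian subalgebra $Z_0$. Let $\fp=Q\cap Z_0$, let $\widehat Z$ be the completed local ring of $Z_0$ at $\fp$, and put
$$\Lambda=U\otimes_{Z_0}\widehat Z,\qquad\fm=\fp\Lambda,\qquad\cO=Z_0/\fp.$$
Properties (1) and (2) are clear. By linear compactness $\Lambda'=\varprojlim\Lambda/J^n\Lambda$ is a quotient of $\Lambda$. Since $M$ has finite length over $\widehat Z$, so does the homology of $X=\Lambda'\Lt_\Lambda M$. Now $H_q(X)$ is the limit of the finite length modules $\Tor_q^\Lambda(\Lambda/J^n\Lambda,M)$, so it embeds in one of them and is $J$-torsion. It is also $\fm$-torsion, so $\RG_\fm X=X$. This proves (3).

For the rest of the section $\operatorname{char}k=0$.

\subsection{Construction of $\Lambda$}
We use the reduction along abelian ideals familiar from the orbit method \cite[Chapter 10]{Di}, \cite{Du}, but keep the normal directions at each step in a filtration.

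A \emph{model} is a factorization $U\to\Lambda\to D$ of the natural map, where $\Lambda$ satisfies (1) and has a complete multiplicative filtration by ideals $\Lambda=F^0\supset F^1\supset\cdots$, with $F^1$ mapping to zero in $D$. Writing $\Omega=\gr\Lambda$ and $A=\Omega_0$, we also require:
\begin{enumerate}
\item[(a)] $A$ is generated by the image of $L$ and a stable subfield $K$. The field $K$ is finitely generated over $k$ and is the fraction field of its intersection with the image of $U$.
\item[(b)] $\Omega$ is generated by $A$ and a finite dimensional graded stable $K$-subspace $\cV\subset\Omega_{>0}$, and $\cS=K[\cV]$ is commutative.
\end{enumerate}
For example, $\Lambda=U$ with $F^1=0$ and $K=k$ is a model. In any model $\Omega$ is Noetherian by Lemma \ref{basic}. By completeness $\Lambda$ is Noetherian, its one-sided ideals are closed, $F^\bullet$ is cofinal with the powers of $\fm:=F^1$, and $\fm$ is AR on both sides.

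Let $\cL\subset A$ be the $K$-span of $1$ and the image of $L$, and let $\fl$ be the centralizer of $K$ in $\cL$. It is a stable finite dimensional Lie algebra over $K$. Take a composition series of $\cV\oplus\fl$ by stable $K$-subspaces, and let $\fu\subset\fl$ be the kernel of the action on the sum of its factors. Then $\fu$ is a stable nilpotent ideal containing $K$.

Each of these factors is a semisimple $\fl$-module. Indeed, the radical of the finite dimensional algebra of operators generated by $\fl$ is preserved by all derivations, so it maps the factor onto a proper stable subspace, which must be zero. In particular $\fl/\fu$ is reductive.

\begin{lemma}\label{refine}
Let $\fa$ be an abelian stable $K$-subspace with $K\subset\fa\subset\fu$. There is a model $\Lambda'$ with $\dim_{K'}\cL'/K'\le\dim_K\cL/\fa$. If $\fa=K$, then $A'=A$, $K'=K$, and $\cV'$ is a quotient of the sum of the composition factors of $\cV$.
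\end{lemma}

\begin{proof}
Put $\cP=K[\fa]\subset A$ and $\fp=\ker(\cP\to D)$. By Lemma \ref{basic}, applied to the image of $A$ in $D$, the nonzero elements of $\cP/\fp$ are invertible in $D$. Let $K'$ be the fraction field of $\cP/\fp$.

\emph{A new filtration.} Choose a homogeneous basis $v_1,\dots,v_r$ of $\cV$ adapted to a graded composition series, and let $d_j=\deg v_j$. Number the factors $2,4,6,\dots$ from the top, and let $e_j$ be the number of the factor to which $v_j$ belongs. Let $v_{r+1},\dots,v_s$ generate the ideal $\fp$, and for these put $d_j=0$, $e_j=1$. Fix an integer $h$ larger than all $2e_j$. Lift $v_j$ to $x_j\in F^{d_j}$ and give $x_j$ the weight $w_j=hd_j+e_j$. Let $\tF^a$ be the sum of the ideals $\Lambda x_{j_1}\Lambda\cdots x_{j_t}\Lambda$ of total weight at least $a$, with $\tF^0=\Lambda$.

By completeness $F^i$ is generated by monomials in $x_1,\dots,x_r$ of degree at least $i$. Hence $F^i\subset\tF^{hi}$. It follows that $\tF^1$ is the preimage of $\fp A$, and its powers are cofinal with $\tF^\bullet$. The ring $\gr_{\tF}\Lambda$ is generated by $A/\fp A$ and the classes $\bar x_j$ in degree $w_j$. If $y\in\Lambda$ lifts an element of $\cP$, then
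$$[y,x_j]\in\tF^{w_j+2}\quad(1\le j\le s).$$
For $j\le r$ this holds because $\fa$ kills the composition factors of $\cV$ and $F^{d_j+1}\subset\tF^{w_j+2}$. For $j>r$ it holds because the commutator lies in $F^1$. Moreover,
$$[x_j,x_l]\in F^{d_j+d_l+1}\subset\tF^{w_j+w_l+1}\quad(j,l\le r).$$
Thus $\cP/\fp$ and all the $\bar x_j$ commute. Similarly, modulo $F^{d_j+1}$ the commutators $[L,x_j]$ are $\cP$-combinations of the $x_l$ with $d_l=d_j$ and $e_l\ge e_j$. So the $\cP/\fp$-span of the $\bar x_j$ is stable.

\emph{The ideal $\tF^1$ is AR.} By symmetry we treat left modules. Let $V$ be finitely generated with an essential $\tF^1$-torsion submodule, and put $V_i=\{v:F^iv=0\}$. Since $\fm$ is AR, $V_i=V$ for large $i$. Since $\fp A$ is AR, $V_1$ is killed by some $\fp^b$. Now $V_{i+1}/V_i$ embeds in $\Hom_A(\Omega_i,V_1)$. As $\fa$ acts nilpotently on $\cS_i$, the $\cP$-bimodule $\cP\cS_i$ has a finite filtration on whose factors the left and right actions agree. Hence $\Omega_i\fp^{b'}\subset\fp^b\Omega_i$ for $b'\gg b$, and $\fp^{b'}$ kills $V_{i+1}/V_i$. So $V$ is $\tF^1$-torsion.

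\emph{The new model.} Let $\Sigma\subset\Lambda$ be the preimage of $(\cP/\fp)\setminus0\subset A/\fp A$. Its image is Ore in $\gr_{\tF}\Lambda$ by Lemma \ref{basic}. Solving the Ore equations one filtration step at a time shows that $\Sigma$ is Ore in each $\Lambda/\tF^a$. Put
$$\Lambda'=\varprojlim_a\Sigma^{-1}(\Lambda/\tF^a).$$
Its graded ring is the localization of $\gr_{\tF}\Lambda$, so (b) holds with $\cV'=\sum K'\bar x_j$. By (a) and Lemma \ref{basic}, each element of $\cP$ is moved into the image of $U$ by a nonzero element of $K$ lying in that image. This gives (a) for $K'$.

Since $\tF^1$ is AR, the functor $V\mapsto\varprojlim\Sigma^{-1}(V/\tF^aV)$ is exact on finitely generated $\Lambda$-modules. It therefore equals $\Lambda'\otimes_\Lambda-$, and $\Lambda'$ is flat over $\Lambda$ on either side. For an ideal $T\subset U$, both $T\Lambda'$ and $\Lambda'T$ are closed. They have the same image in each $\Sigma^{-1}(\Lambda/\tF^a)$, since ideals of a Noetherian ring extend to ideals in an Ore localization. So (1) holds for $\Lambda'$.

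Finally, $\cL'$ is spanned over $K'$ by the image of $\cL$, and $\fa$ maps into $K'$. This gives the inequality. If $\fa=K$, then $\fp=0$, and the last assertion follows from the choice of weights.
\end{proof}

Start from $U$ and apply the lemma with $\fa\ne K$ as long as possible. The process stops, because $\dim_K\cL/K$ decreases. Then apply it once with $\fa=K$, keeping the same $\fl$ and $\fu$. We fix the resulting model. In it $\cV$ is a semisimple $\fl$-module on which $\fu$ acts trivially, and $K$ is a maximal abelian stable subspace of $\fu$.

\subsection{The structure of $A$}
The center of $\fu$ is $K$. The intersection of $[\fu,\fu]$ with the second center of $\fu$ is abelian and stable, so it lies in $K$. Every nonzero ideal of the nilpotent algebra $\fu/K$ meets its center, so $[\fu,\fu]\subset K$. Thus $\fu$ generates a Weyl algebra $W_1$ over $K$, possibly equal to $K$.

Let $A^0$ be the $K$-algebra generated by $\fl$. Derivations of $W_1$ are inner, so every $x\in\fl$ differs by an element of $W_1$ from an element $x'$ centralizing $W_1$, unique modulo $K$. These elements and $K$ span a Lie algebra $\fl'$, and $\fl'/K$ is a quotient of $\fl/\fu$. Note that $x'$ acts on $\cV$ as $x$ does. By Levi's theorem $\fl'$ is the direct sum of a semisimple ideal and an ideal $\mathfrak r$ with $[\mathfrak r,\mathfrak r]\subset K$. Let $\fg$ be the sum of the semisimple ideal and the center of $\mathfrak r$. A complement to that center in $\mathfrak r$ generates, together with $W_1$, a Weyl algebra $W$. We obtain
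$$A^0=W\otimes_K\bigl(\text{a quotient of }U_K(\fg)\bigr).$$
Here $\fg$ is reductive over $K$. It acts semisimply on $\cV$, and hence on each $\cS_j$. The center $Z$ of $A^0$ is stable, and it is the image of the center $Z(\fg)$ of $U_K(\fg)$.

The space $\cL/\fl$ embeds in the derivations of $K$. So we can choose $\xi_1,\dots,\xi_t\in\cL$ giving a basis of it, and $c_1,\dots,c_t\in K$, with $[\xi_i,c_j]=\delta_{ij}$. We have $A=\sum_\alpha A^0\xi^\alpha$, and commutators with the $c_j$ act on the ordered monomials $\xi^\alpha$ as partial derivatives. Hence, in $\Omega$ or any quotient of it, these monomials are linearly independent over the centralizer of $K$. It follows that $A$ is free over $A^0$, that
\begin{equation}\label{induced}
\Omega_j=\cS_jA^0\otimes_{A^0}A,
\end{equation}
and that $T=(T\cap A^0)A$ for every ideal $T\subset A$. Since $W$ is central simple, in fact $T=T_0A$, where $T_0$ is the preimage of $T$ in $U_K(\fg)$.

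We use two results on reductive Lie algebras in characteristic zero \cite{Ko}, \cite[\S\S2,4]{BG}. Both descend from the algebraic closure.
\begin{enumerate}
\item[(R1)] If $\kappa$ is the residue field of a prime of $Z(\fg)$, then $U_\kappa:=U_K(\fg)\otimes_{Z(\fg)}\kappa$ satisfies the descending chain condition on ideals.
\item[(R2)] Let $E$ be a finite dimensional semisimple $\fg$-module and $z\in Z(\fg)$. The image of $z$ in $\End E\otimes U_K(\fg)$ under the diagonal action satisfies a monic polynomial over $1\otimes Z(\fg)$. At the central character $\chi_\lambda$ this polynomial specializes to $\prod_\mu(t-\chi_{\lambda+\mu}(z))$, where $\mu$ runs over the distinct weights of $E$.
\end{enumerate}

Let $B'$ be the image of $A$ in $D$. By Lemma \ref{basic} the image of $Z$ has a fraction field $K^\sharp\subset D$. Put $\cO=K^\sharp\cap B$. Clearing denominators as before shows that $K^\sharp$ is the fraction field of $\cO$. The localization $M$ is thus generated by $K^\sharp$ and $L$, and it is also an Ore localization of $B'$. Properties (1) and (2) of Theorem \ref{key} now hold. The ideals of $M$ are extended from a single algebra $U_\kappa$, so by (R1) they satisfy the descending chain condition.

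\subsection{Bimodules of finite length}
Let $\cH$ be the class of $(\Lambda,M)$-bimodules which are killed by a power of $\fm$ and have the form $Y_0M$, where $Y_0$ is a $(\Lambda,B')$-subbimodule finitely generated on each side. It contains $M$ and is closed under subquotients. It is preserved by $\Tor_p^\Lambda(\cE,-)$ for any $\Lambda$-bimodule $\cE$ finitely generated on each side; here Lemma \ref{artor} provides the power of $\fm$. The same is true of $\Tor_p^A(\cE,-)$, for bimodules over $A$.

\begin{lemma}\label{length}
Every $Y\in\cH$ has finite length as a bimodule.
\end{lemma}

\begin{proof}
Since $Y$ is Noetherian, it suffices to find a simple subbimodule when $Y\ne0$. Passing to a subbimodule, we may assume that all nonzero subbimodules of $Y$ have the same right annihilator $\fq$, which is then prime, and the same reduced rank over $M/\fq$.

Let $Y'\ne0$ be one of them, and write $Y/Y'=Y_0M$ as in the definition. This is a torsion $M/\fq$-module. So finitely many left generators of $Y_0$, and hence all of $Y_0$, are killed by one element $b\in B'$ regular modulo $\fq$. Since $MbB'\subset B'bM$, the right annihilator of $Y/Y'$ strictly contains $\fq$. The prime ring $M/\fq$ has a smallest nonzero ideal $\mathfrak j$, by the descending chain condition. Thus $0\ne Y\mathfrak j\subset Y'$ for every $Y'$, and $Y\mathfrak j$ is simple.
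\end{proof}

Let $Y$ be a $(U_K(\fg),M)$-bimodule which is finitely generated over $M$. We say that $Y$ has \emph{index at most $e$} if $z^eY=z^{e+1}Y$ for all $z\in Z(\fg)$. Then $z$ is bijective on $z^eY$, because $Y$ is Noetherian, and $Y=\ker z^e\oplus z^eY$. The index is subadditive in extensions and does not increase in quotients. It also does not increase in subbimodules: if $Y'\subset z^eY$, then the chain $z^{-n}Y'$ in $z^eY$ stabilizes, so $zY'=Y'$.

Repeating these decompositions, we write $Y$ as a finite direct sum of bimodules on which every $z$ is either bijective or satisfies $z^e=0$. On such a summand the elements of the second kind form a prime ideal $\fz$, and $\fz^e$ acts as zero by polarization. Consequently:
\begin{equation}\label{steps}
\text{$Y$ is a direct sum of bimodules with $e$-step filtrations by $U_\kappa$-modules.}
\end{equation}
If $Y$ is an $(A^0,M)$-bimodule, the summands and filtrations are preserved by $A^0$.

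\begin{lemma}\label{index}
Let $J\subset U$ be an ideal. There are constants $c,w$ with the following properties. Let $Y$ be an $(A,M)$-bimodule, finitely generated over $M$, of index at most $e$.
\begin{enumerate}
\item If $Y$ is killed by a power of $J$, then $J^{ce}Y=0$.
\item $\Tor_p^A(A/J^bA,Y)$ has index at most $e$ for all $p,b$.
\item $\Omega_j\otimes_AY$ has index at most $ew$ for all $j$.
\item $\Tor_p^A(\Omega_j,Y)$ has finite index for all $p,j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $JA=J_0A$ with $J_0$ an ideal of $U_K(\fg)$, so that $J^bA=J_0^bA$.

(1) By (R1), at each prime $\fz$ we have $J_0^cU_\kappa=J_0^{c+1}U_\kappa$ for some $c$. Since $J_0^c$ is finitely generated, the same equality holds on a dense open subset of the closure of $\fz$. By Noetherian induction one $c$ works for all primes. Now apply \eqref{steps}.

(2) The group equals $\Tor_p^{A^0}(A^0/J_0^bA^0,Y)$, on which the central algebra $Z$ acts through its action on $Y$.

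(3) The bimodule is a quotient of $\cS_j\otimes_KY$ with the diagonal action of $\fg$. Let $w$ be the order of the Weyl group. By \eqref{steps} it suffices to show that $\cS_j\otimes_KY'$ has index at most $w$ when $Y'$ is a $U_\kappa$-module. Extend scalars to $\bar\kappa$. By (R2) the tensor product is a sum of generalized eigenspaces for characters $\chi=\chi_{\lambda+\mu}$, each of which arises from at most $w$ distinct weights $\mu$. So $(z-\chi(z))^w$ kills the $\chi$-summand whenever $z$ separates these characters. By Zariski density it does so for every $z$.

(4) By \eqref{induced} and \eqref{steps} it suffices to treat $\Tor_p^{A^0}(\cS_jA^0,Y')$, where $Z$ acts on $Y'$ through a field $\kappa$. This is a vector space over $\kappa$. By (R2), the left action of each $z$ on it satisfies a monic polynomial over $\kappa$ of degree at most $\dim_K\cS_j$.
\end{proof}

Call $Y\in\cH$ \emph{tame} if its composition factors have finite index. This makes sense, because they are killed by $\fm$. The bimodule $M$ has index at most $1$, so it is tame.

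\begin{lemma}\label{tame}
If $Y$ is tame, then so is $\Tor_p^\Lambda(A,Y)$ for every $p$.
\end{lemma}

\begin{proof}
This is clear for $p=0$. Suppose it holds in degrees at most $p$. Since $\Omega_j\Lt_\Lambda Y=\Omega_j\Lt_A(A\Lt_\Lambda Y)$, Lemma \ref{index}(4) shows that each $\Tor_p^\Lambda(\Omega_j,Y)$ is tame. Hence so is $\Tor_p^\Lambda(\fm/F^a,Y)$. For $a\gg0$, Lemma \ref{artor} gives
$$\Tor_{p+1}^\Lambda(A,Y)\subset\Tor_p^\Lambda(\fm,Y)\subset\Tor_p^\Lambda(\fm/F^a,Y).\qedhere$$
\end{proof}

\subsection{The homology of $X$}
Assume now that $\Phi_J$ is an equivalence. We regard $X$ as a complex of $(\Lambda,M)$-bimodules. The bimodules $T_{i,n}=\Tor_i^\Lambda(\Lambda/J^n\Lambda,M)$ lie in $\cH$. By Lemma \ref{length} their towers are Mittag-Leffler, so
$$X_i:=H_i(X)=\varprojlim_nT_{i,n}.$$
The graded ring $\Omega\otimes_kM^{\op}$ is generated by $L\oplus L$ and the commutative Noetherian stable subalgebra $\cS\otimes_kK^\sharp$, so it is Noetherian.

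\begin{prop}\label{homology}
For each $i$ the following hold.
\begin{enumerate}
\item $X_i$ has a complete filtration by subbimodules $X_i=F^0X_i\supset F^1X_i\supset\cdots$, compatible with that of $\Lambda$, such that $\gr X_i$ is finitely generated over $\Omega\otimes_kM^{\op}$ and is killed by a power of $J$.
\item All $\Tor_p^\Lambda(A,X_i)$ lie in $\cH$ and are tame.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $i$. Put $\cE_b=A/J^bA$. Let $V$ be $M$, or $X_q$ with $q<i$. Then all $\Tor_p^\Lambda(A,V)$ are tame. By change of rings and Lemma \ref{index}(2), each $\Tor_p^\Lambda(\cE_b,V)$ has finite length, and its index is bounded independently of $b$. By \eqref{unit} there is a spectral sequence
$$\Tor_p^\Lambda(\cE_b,X_q)\Rightarrow\Tor_{p+q}^\Lambda(\cE_b,M).$$
It shows that $\cE_b\otimes_\Lambda X_i$ is finitely generated over $M$, has finite length, and has index at most $e$, for some $e$ independent of $b$.

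Let $Y_n$ be the image of $X_i$ in $T_{i,n}$. This is a surjective tower with limit $X_i$. The bimodule $Y_n/\fm Y_n$ is a quotient of $\cE_n\otimes_\Lambda X_i$, so it has index at most $e$, and $J^{ce}$ kills it by Lemma \ref{index}(1). It is therefore a quotient of the fixed bimodule $\cE_{ce}\otimes_\Lambda X_i$. So it is independent of $n$ for large $n$; call it $G_0$.

Each $F^jY_n/F^{j+1}Y_n$ is a quotient of $\Omega_j\otimes_AG_0$, which has finite length. Hence for fixed $a$ the tower $Y_n/F^aY_n$ stabilizes, say to $X^{(a)}\in\cH$. Every $Y_n$ is killed by some $F^a$, so $X_i=\varprojlim X^{(a)}$. Filter $X_i$ by the kernels of the maps to the $X^{(a)}$. Then $G=\gr X_i$ is generated over $\Omega$ by $G_0$. Each $G_j$ is killed by a power of $J$, and it has index at most $ew$ by Lemma \ref{index}(3). Thus $J^{cew}G=0$. This proves (1), and shows that the $X^{(a)}$ are tame.

Choose a resolution $P$ of the right module $A$ by finite filtered free $\Lambda$-modules such that $\gr P$ is also a resolution. The complex $P\otimes_\Lambda X_i$ is complete, and its associated graded complex has homology $\Tor_p^\Omega(A,G)$. This group vanishes in large internal degrees, as one sees by resolving $G$ by finite free $\Omega\otimes_kM^{\op}$-modules. By completeness, $p$-cycles lying deep enough in the filtration are boundaries. So $\Tor_p^\Lambda(A,X_i)$ embeds in $\Tor_p^\Lambda(A,X^{(a)})$ for $a\gg0$, and (2) follows from Lemma \ref{tame}.
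\end{proof}

\subsection{End of the proof of Theorem \ref{key}}
It remains to show that $\varinjlim_a\Ext_\Lambda^q(\Lambda/F^a,X_i)$ is $J$-torsion for all $q,i$. We first treat $G=\gr X_i$, in the manner of the graded local cohomology of \cite{AZ}. Choose $m$ with $J^mG=0$.

Let $\check C$ be the complex $G\to\bigoplus_jG[v_j^{-1}]\to\cdots$ attached to a homogeneous basis $v_j$ of $\cV$. By Lemma \ref{basic} its terms are Ore localizations of $G$. So they are $\Omega$-modules, and they are killed by $J^m$.

The cohomology of $\check C$ vanishes in internal degrees greater than some $p_0$. Indeed, filter $G$ by degree in $L\oplus L$. The associated graded module is finitely generated over the commutative Noetherian ring $\cS\otimes_kK^\sharp\otimes_k\operatorname{Sym}(L\oplus L)$, in which $\cV$ generates the ideal of positive internal degrees. Serre's vanishing theorem applies to this module, and the vanishing passes to $G$.

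We have $\RHom_\Omega(\Omega/\Omega_{\ge a},G[v^{-1}])=0$ for every nonempty product $v$ of the $v_j$. Therefore
$$\Ext^q_\Omega(\Omega/\Omega_{\ge a},G)=\Ext^q_\Omega(\Omega/\Omega_{\ge a},\check C).$$
The modules $\Omega/\Omega_{\ge a}$ and $\Omega_{\ge a}$ have free resolutions generated in degrees at least $0$ and at least $a$, respectively. We conclude:
\begin{enumerate}
\item[(i)] these $\Ext$-groups vanish in internal degrees greater than $p_0$, for all $a$;
\item[(ii)] their colimit over $a$ is $H^q(\check C)$, so it is killed by $J^m$.
\end{enumerate}

Compute $\Ext^\bullet_\Lambda(\Lambda/F^a,X_i)$ from a resolution of $\Lambda/F^a$ by finite filtered free modules. We get a complete filtered complex $C_a$ with $H^q(\gr C_a)=\Ext^q_\Omega(\Omega/\Omega_{\ge a},G)$. The transition maps and the action of each element of $\Lambda$ lift to filtered chain maps. Let $\zeta$ be a cocycle in $F^pC_a$ and let $x\in J^m$. By (ii), the image of $x\zeta$ in some $C_{a'}$ is cohomologous to a cocycle in $F^{p+1}C_{a'}$. By (i) and completeness, cocycles in $F^{p_0+1}C_{a'}$ are coboundaries. So, taking $p\le p_0$, every product of $p_0-p+1$ elements of $J^m$ kills the class of $\zeta$ in the colimit. This proves (3) and completes the proof of Theorem \ref{key}. \qed

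\section{Main theorem}

We now prove Theorem \ref{A}. For a prime $Q$ we keep the notation $B,D,\cO,M,\Lambda,X$ of Section \ref{local}.

\subsection{Proof of the ``only if'' direction}
Let $J$ be left AR. Torsion modules then have resolutions by torsion injective modules, so $\Phi_J$ is an equivalence.

Let $Q$ be a prime not containing $J$. By Lemma \ref{artor}, with the sides exchanged, $\Tor_i^U(U/J,B)$ embeds in $\Tor_i^U(U/J,B/J^aB)$ for large $a$. So it is killed on the right by the nonzero ideal $J^aB$, and hence $U/J\Lt_UD=0$. It follows that $N'\Lt_UD=0$ for all finitely generated $J$-torsion right modules $N'$. Since $\Hom_U(B,D)\ne0$, Lemma \ref{dual} shows that $Q$ does not contain $\sigma^{-1}(J)$. Thus $\sqrt J\subset\sigma^{-1}(\sqrt J)$, and equality follows from the ascending chain condition.

\subsection{Proof of the ``if'' direction}
Assume that $\Phi_J$ is an equivalence and that $\nu(\sqrt J)=\sqrt J$. The ideals $J$ and $\sigma(J)$ then have the same torsion modules.

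\begin{lemma}\label{vanish}
If the prime $Q$ does not contain $J$, then $U/J^a\Lt_UM=0$ for all $a$.
\end{lemma}

\begin{proof}
Let $C$ be the cone of $M\to X$. Applying \eqref{unit} to $N'\otimes_U\Lambda$, we get $N'\Lt_UC=0$ for all finitely generated $J$-torsion right $U$-modules $N'$. By Lemma \ref{dual},
$$\RHom_\Lambda(\Lambda/J\Lambda,C)=\RHom_U(U/J,C)=0.$$
Let $\mathcal I$ be a minimal injective resolution of $C$ over $\Lambda$. Its terms have no $J$-torsion, since by minimality the first term with torsion would contribute a nonzero class to this $\RHom$. As $\fm$ is AR, $\Gamma_\fm\mathcal I$ is again a bounded below complex of injectives without $J$-torsion. So it receives no nonzero morphism from a complex with $J$-torsion cohomology.

Since $\fm M=0$, there is an exact triangle
$$M\to\RG_\fm X\to\Gamma_\fm\mathcal I\to M[1].$$
By Theorem \ref{key}(3) its second arrow is zero. Hence $\RG_\fm X$ is a direct summand of $M$. But $M\subset D$ has no $J$-torsion, because $JB$ contains a regular element. So $\RG_\fm X=0$ and $M[1]\cong\Gamma_\fm\mathcal I$. It follows that $\RHom_U(N,M)=\RHom_\Lambda(\Lambda\otimes_UN,M)=0$ for every finitely generated $J$-torsion module $N$. Apply Lemma \ref{dual} once more.
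\end{proof}

Suppose that $J$ is not left AR. Then there is a finitely generated module $V$ in which $\Gamma_JV$ is essential and proper. As in Jategaonkar's analysis of essential extensions \cite[\S4.3]{MR}, we shrink $V$ so that all nonzero submodules of $V/\Gamma_JV$ have the same prime annihilator $Q$. This prime does not contain $J$. Choose $a$ with $J^a\Gamma_JV=0$, so that $J^aQV=0$.

By Lemma \ref{vanish}, the bimodule
$$(J^a\cap Q)/J^aQ=\Tor_1^U(U/J^a,B)$$
vanishes after inverting $\cO\setminus0$ on the right. It is finitely generated on the left, so a single nonzero element of $\cO$ kills it. Its right annihilator $T\subset U$ therefore strictly contains $Q$, and $QJ^aT\subset J^aQ$. Thus $V'=J^aTV$ is a $B$-module. Its image in $V/\Gamma_JV$ is nonzero, because $J^aT\not\subset Q$. So $V'$ is faithful over $B$.

Lemma \ref{vanish} also gives $JM=M$, so $JB\cap\cO\ne0$. This intersection is stable, so it contains a nonzero finite dimensional stable subspace $E$. By Lemma \ref{basic}, applied to $k[E]$, the nonzero ideal $EB\subset JB$ is AR. The submodule $V'\cap\Gamma_JV$ is essential in $V'$ and is $EB$-torsion. Hence a power of $EB$ kills $V'$. Since $B$ is prime, this contradicts faithfulness. Theorem \ref{A} is proved. \qed

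\section{Ideals of finite codimension}\label{finite}

In this section $k$ is algebraically closed of characteristic zero.

\begin{proof}[Proof of Theorem \ref{B}]
Solvability comes from the classical obstruction in degree three; compare \cite[\S3]{Fe}. Suppose that $L$ has a Levi subalgebra $\mathfrak s\ne0$, and let $V$ be a simple $U/J$-module. Inflate a nonzero class of $H^3(\mathfrak s,k)$ to $L$ and multiply it by $\mathrm{id}_V$. The resulting class in $\Ext^3_L(V,V)$ has nonzero restriction to $\mathfrak s$, as one sees by taking the trace. On the other hand, every Yoneda extension of finite dimensional modules splits over $\mathfrak s$. So $\Phi_J$ is not full.

Now let $L$ be solvable, with Cartan subalgebra $\fh$, and put $\Xi=(L/[L,L])^*$. Locally finite modules are $\Xi$-graded by their generalized $\fh$-weight spaces. The root spaces $L^\alpha$ with $\alpha\ne0$ generate an ideal which lies in $L_\infty$ and has nilpotent quotient. So they generate $\fn=L_\infty$, and $L=\fh+\fn$. These root spaces act nilpotently on the quotient in \eqref{Elambda}, which has only finitely many degrees. All primes of $U(\fn)$ are completely prime \cite[3.7.2]{Di}, so the annihilator of that quotient contains a power of the augmentation ideal. Hence $E_\lambda$ is finite dimensional and nilpotent.

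Let $\mathcal C$ be the category of graded locally nilpotent $\fn$-modules with all degrees in $S$. For $V\in\mathcal C$, evaluation at $1$ identifies $\Hom_{\mathcal C}(V,E_\lambda)$ with $(V^\lambda)^*$. So $E_\lambda$ is the injective hull of $k_\lambda$ in $\mathcal C$.

We pass to the classical nilshadow of $L$. On a locally finite $L$-module put $x*v=xv-\mu(x)v$ for $v$ of degree $\mu$. This is a locally nilpotent action of the nilpotent graded Lie algebra $L^\flat$ obtained by giving $L$ the bracket
$$[x,y]^\flat=[x,y]-\beta(x)y+\alpha(y)x\qquad(x\in L^\alpha,\ y\in L^\beta).$$
The construction is reversible and does not change the action of $\fn$. Let $\mathbf N\subset\mathbf G$ be the unipotent groups of $\fn\subset L^\flat$, and let $\mathbf T$ be the diagonalizable group scheme with character group $\Xi$. Then locally finite $L$-modules are the same as rational $\mathbf T\ltimes\mathbf G$-modules. By a theorem of Donkin \cite[Theorem 2.2.3]{Do} and Dahlberg \cite[Corollary 12]{Da}, injective hulls of locally finite modules over a solvable Lie algebra in characteristic zero are locally finite. So $\Ext_L$ agrees with $\Ext_{\mathbf T\ltimes\mathbf G}$ on these modules.

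Let $\operatorname{Ind}$ be the right adjoint of restriction from $\mathbf T\ltimes\mathbf G$ to $\mathbf T\ltimes\mathbf N$. Choose a complement $\mathfrak c\subset\fh$ to $\fn$ in $L$. The map $\exp(\mathfrak c)\times\mathbf N\to\mathbf G$ is an isomorphism of varieties, and $\mathbf T$ fixes $\exp(\mathfrak c)$. Hence $\operatorname{Ind}V\cong\operatorname{Sym}(\mathfrak c^*)\otimes V$ as graded spaces, with the first factor in degree zero. So $\operatorname{Ind}$ is exact and preserves the property of having degrees in $S$.

By adjunction, $\operatorname{Ind}E_\lambda$ is the injective hull of $k_\lambda$ in the category of all $J$-torsion modules. Every injective object of that category is a direct sum of these. Therefore $\Phi_J$ is an equivalence if and only if the groups
$$\Ext_L^i(k_\mu,\operatorname{Ind}E_\lambda)=\Ext^i_{\mathbf T\ltimes\mathbf N}(k_\mu,E_\lambda)=H^i(\fn,E_\lambda)^\mu$$
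vanish for $i>0$ and $\lambda,\mu\in S$. The last equality holds because the rational cohomology of a unipotent group is the cohomology of its Lie algebra; see \cite[Corollary 5.1]{LL}.
\end{proof}

The same proof applies to the category of finite dimensional modules with weights in an infinite set $S$. In that case $E_\lambda$ should be taken to be the span of the homogeneous forms in \eqref{Elambda} which vanish on a power of the augmentation ideal.

\subsection{Some examples}

(A) Let $L$ have basis $t,x,y$ with $[t,x]=x$, $[t,y]=y$, $[x,y]=0$, and identify a character with its value on $t$. For $S=\{0,2\}$ we have $E_2=k_2$, and $H^2(\fn,E_2)$ lies in degree $0$. So $\Phi_J$ is not an equivalence. For $S=\{0,1,\dots,n\}$ the module $E_\lambda$ is dual to $k[x,y]/(x,y)^{\lambda+1}$, and its higher cohomology lies in degrees $-1$ and $-2$. So $\Phi_J$ is an equivalence, although $J$ is not AR.

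\smallskip
(B) Change the second relation in (A) to $[t,y]=-y$, so that $L$ is unimodular, and take $S=\{0,1,2,\dots\}$. The quotient in \eqref{Elambda} is $k[x,y]/(x^{\lambda+1})$, and $H^{>0}(\fn,E_\lambda)$ lies in degree $-1$. So the corresponding Serre subcategory has the same $\Ext$-groups as $U\modul$. It is not closed under essential extensions, since $\Ext^1_L(k_{-1},k_0)\ne0$. Thus Theorem \ref{A} needs the torsion class to come from an ideal.

\smallskip
(C) Let $L$ be unimodular and let $J\ne U$ have finite codimension. Then $\Phi_J$ is an equivalence if and only if $L$ is nilpotent. Indeed, if it is an equivalence, then $L$ is solvable and $J$ is AR. So for $\lambda\in S$ the injective hull $k[\mathbf G]\otimes k_\lambda$ has finitely many weights, and $L$ has no nonzero root. The converse is the case $\fn=0$ of Theorem \ref{B}.

\smallskip
(D) Let $L$ be semisimple. Then $\Phi_J$ is an equivalence if and only if $J$ has the same radical as a centrally generated ideal. Such ideals are AR. Conversely, let $J$ be AR, and let $\chi$ be a maximal ideal of the center with $J+\chi U\ne U$. In the domain $U/\chi U$ the powers of the image $\bar J$ stabilize, by (R1). If $x\ne0$ lay in all of them, AR would give $x\in\bar Jx$, which is impossible. Hence $J\subset\chi U$. Let $\mathfrak b$ be the intersection of all such $\chi$. Since $U$ is free over its center, $J\subset\mathfrak bU$. Every primitive ideal containing $J$ contains $\mathfrak b$, so $\sqrt J=\sqrt{\mathfrak bU}$.

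\section{An application}

The definition of the Artin--Rees property is one-sided. For enveloping algebras the side does not matter.

\begin{cor}
Let $L$ be a finite dimensional Lie algebra over any field. An ideal of $U(L)$ has the left Artin--Rees property if and only if it has the right Artin--Rees property.
\end{cor}

\begin{proof}
By Theorem \ref{A} and Proposition \ref{crit}, an ideal $J$ is left AR if and only if $\nu(\sqrt J)=\sqrt J$ and the towers $\{\Tor_i^U(U/J^n,U/J^n)\}_n$ are pro-zero for all $i>0$. Both conditions are unchanged when $U$ is replaced by $U^{\op}=U(L^{\op})$, which replaces $\nu$ by $\nu^{-1}$.
\end{proof}

\end{document}
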